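\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\square$\medskip}
\newenvironment{definition}{\medskip\noindent{\bf Definition }}{\medskip}
\newenvironment{remark}{\medskip\noindent{\bf Remark }}{\medskip}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\P{{\mathcal P}}
\def\B{{\mathcal B}}
\def\L{\Lambda}
\def\om{\omega}
\def\Isom{{\rm Isom}}
\def\Aut{{\rm Aut}}
\def\GL{{\rm GL}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\conv{{\rm conv}}
\def\Alt{{\mathfrak A}}

\begin{document}

\title{Edge-Transitive Lattice Polytopes\\ and Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\P$ be an $n$-dimensional polytope with vertices in a lattice $\L$ of rank $n$.
The affine transformations preserving both $\L$ and $\P$ form a finite group $\Isom(\P)$,
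and $\P$ is {\it regular} when this group has one orbit on complete flags.
Karpenkov \cite{Kar} listed the regular lattice polytopes.
Montagard and Ressayre \cite{MR} recovered the list after proving that the set $\Phi(\P)$
of primitive vectors parallel to the edges is a root system.
In this paper the group is only required to be transitive on faces of small dimension.

For Euclidean polytopes this problem is pointed out in \cite[p.~413]{Gru}.
G\"oring and Winter \cite{GW} proved that edge-transitivity implies vertex-transitivity in
dimension at least four. Winter \cite{Win} classified the distance-transitive polytopes,
using a theorem of Godsil \cite{God}. We know of no earlier classification, in arbitrary dimension,
that assumes transitivity only on faces of bounded dimension.

For a root system $\Phi$ with Weyl group $W$ and a weight $\om$, set $\P(\Phi,\om)=\conv(W\om)$.

\begin{theo}\label{th:three}
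Let $n\geq4$. Assume that $\Isom(\P)$ is transitive on the $k$-faces for $k=1,2,3$.
Then $\Phi(\P)$ is a root system, and $\P$ is affinely isomorphic to a simplex, a cube,
a cocube (cross-polytope), the $24$-cell, or $\P(\Phi,\om)$ with $(\Phi,\om)$ one of
$$(E_6,\om_1),\ (E_6,\om_2),\ (E_7,\om_1),\ (E_7,\om_7),\ (E_8,\om_1),\ (E_8,\om_8).$$
All these polytopes occur.
\end{theo}

So the exceptional root systems, which are absent from the regular case, now appear.
With three more dimensions of faces the lattice is determined as well.

\begin{theo}\label{th:six}
Let $n\geq12$. Then $\Isom(\P)$ is transitive on the $k$-faces for $k=1,\dots,6$ if and only if
$\P$ is regular, or $n$ is even and $\P$ is equivalent to the standard cube or cocube in the
half-spin lattice $D_n^+$. This is false with $5$ in place of $6$.
\end{theo}

The ideal statement would assume transitivity on edges alone, and conclude that $\P$ is
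{\it Wythoffian}, that is, the convex hull of an orbit of a finite reflection group.
To our knowledge all the edge-transitive polytopes of dimension at least four recorded so far are
Wythoffian; see \cite{Win,Thesis} for this classification problem. The ideal statement is false.

\begin{theo}\label{th:counter}
In dimensions $7$, $24$ and $2^m$ $(m\geq3)$ there are lattice polytopes whose group is transitive
on oriented edges and which are not affinely isomorphic to a Wythoffian polytope.
\end{theo}

The examples of dimensions $2^m$ and $24$ come from the Hamming and Golay codes, and their
$2$-faces are triangles. In large dimension no other exception has $2$-faces of only one kind.

\begin{theo}\label{th:edge}
There is a constant $n_0$ with the following property.
Assume that $\Isom(\P)$ is transitive on edges and that all the $2$-faces have the same number of sides.
Assume also that $n\geq n_0$, or that $n\geq9$ and $\Phi(\P)$ is a root system.
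Then $\P$ is affinely isomorphic to one of the following, all of which occur:
\begin{enumerate}
\item a cube;
\item $\P(A_n,\om_k)$ or $\P(D_n,\om_k)$, with $1\leq k\leq n$;
\item the Hamming polytope $(n=2^m)$ or the Golay polytope $(n=24)$.
\end{enumerate}
\end{theo}

In \cite{MR} the reflections are produced by flag transitivity. Here $\Isom(\P)$ may contain no
reflection along an edge, and the root system has to come from the metric. We attach to an edge a set
$E$ of vectors of squared length $3$, whose mutual products are equal to $1$ or at most $-1$.
If these products are all $\pm1$, the edges generate a root lattice. The main work is to prove
that they are. Once this is known, Theorem~\ref{th:three} follows from Seidel's list of strongly regular graphs,
and Theorem~\ref{th:edge} from the list of binary perfect codes.
The passage from graphs to root lattices is an idea of \cite{CGSS}, developed in \cite[Chapter~3]{BCN}.
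Eigenvalues of polytope graphs are used in a similar spirit in \cite{God,Win}.

We do not classify all edge-transitive lattice polytopes, and we have not computed $n_0$.
Theorems~\ref{th:three} and~\ref{th:edge} determine $\P$ but leave $\L$ free;
lattices are discussed in Section~\ref{sec:lattices}.
The classification of finite simple groups is used only in Section~\ref{sec:linear} and for Theorem~\ref{th:six}.

\medskip\noindent
{\bf Convention} Weights are numbered as in \cite{Bou}. Equivalence of lattice polytopes is that of \cite{MR}:
it is generated by the affine isomorphisms of lattices and the integer homotheties.

\section{A Euclidean structure}

In this section and the next, $n\geq4$ and $G=\Isom(\P)$ is transitive on edges.
Up to equivalence, the barycenter of the vertices is the origin, and $G\subset\GL(\L)$.
By averaging, we choose a $G$-invariant scalar product which is rational on $\L$.
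When $\Phi(\P)$ is assumed to be a root system, we average over its automorphism group, which contains $G$.
We scale so that the edges have squared length $2$.

By \cite[Theorem~1.1]{GW}, the Euclidean symmetries of $\P$ are transitive on vertices.
So the vertices lie on a sphere centered at the origin.
For a vertex $v$, let $R_v$ be the set of the vectors $u-v$, with $u$ adjacent to $v$.
Every $r\in R_v$ satisfies $r\cdot r=2$ and $r\cdot v=-1$, and the reflection $\sigma_r$ maps $v$ to $v+r$.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item Nonadjacent vertices are at squared distance at least $4$. Hence distinct $r,s\in R_v$
satisfy $r\cdot s=1$ or $r\cdot s\leq0$.
\item Pairwise adjacent vertices are the vertices of a face.
\item If all the $2$-faces have the same number of sides, then they are triangles or $\P$ is a cube.
\end{enumerate}
\end{prop}

\begin{proof}
For vertices $x\neq y$, the function $|z-x|^2+|z-y|^2-|x-y|^2$ agrees on the sphere with an affine
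function of $z$, and vanishes at $x$ and $y$. If it is positive at the other vertices, then $[x,y]$ is an edge.
This applies to a pair at minimal distance, so all squared distances are at least $2$.
It then applies whenever $|x-y|^2<4$.

For a set $S$ of pairwise adjacent vertices, $\sum_{x\in S}|z-x|^2$ equals $2|S|-2$ on $S$
and is at least $2|S|$ at the other vertices. This gives the second point.

The $2$-faces are inscribed and equilateral, hence regular. Every $3$-polytope has a face with at most five sides.
Regular pentagons are excluded, since squared distances are rational.
If all the $2$-faces are squares, the products in $R_v$ are nonpositive by the second point.
As $R_v$ lies in an open half-space, it is linearly independent.
Any two of its elements then span a square, so $R_v$ is an orthogonal basis and
$R_{v+r}=\sigma_rR_v$. Thus $\P$ is a cube.
\end{proof}

\begin{prop}\label{prop:balance}
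Let $S$ be a face which is a simplex of dimension $j\leq2$. Assume that the $(j+1)$-faces containing $S$
are simplices and belong to one $G$-orbit. Then the sum of the vertices $z$ adjacent to all the vertices of $S$
lies in the linear span of $S$.
\end{prop}

\begin{proof}
Let $S^\circ$ be the face of the polar polytope dual to $S$. Its direction is $S^\perp$.
Its facets are dual to the simplices $\conv(S,z)$, so they have equal volumes.
Their outer normals are the projections of the $z$ on $S^\perp$. These have equal lengths, because the simplices are
regular and inscribed in one sphere. By Minkowski's relation, the unit normals weighted by the volumes
of the facets add up to zero. So the projections add up to zero.
\end{proof}

Until the end of Section~\ref{sec:roots}, {\it all the $2$-faces are triangles}.
The polytope $\conv(R_v)$ is the vertex figure at $v$, and its edges are the pairs with product $1$.

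\begin{prop}\label{prop:exchange}
Let $r,s\in R_v$ be orthogonal. There is another pair $p,p'\in R_v$ with $p+p'=r+s$,
and $p,p'$ have product $1$ with $r$ and with $s$.
\end{prop}

\begin{proof}
On $R_v$ we have $(r+s)\cdot p\leq2$, with equality at $r$, at $s$, and when $p\cdot r=p\cdot s=1$.
These points span a face of $\conv(R_v)$. For $p$ of the last kind, the vectors $p-(r+s)/2$ are unit vectors
orthogonal to $r-s$, and any two of them are orthogonal or opposite.
If no two were opposite, the face would be a simplex and $[r,s]$ would be an edge.
\end{proof}

\begin{definition}
For $r\in R_v$, the {\it edge figure} is the set
$$E=\{\sqrt2\,(s-r/2)\ :\ s\in R_v,\ s\cdot r=1\}\subset r^\perp.$$
Its elements have squared length $3$. Distinct $p,q\in E$ satisfy $p\cdot q=1$, and are then called {\it adjacent},
or $p\cdot q=-1-2\theta(p,q)$ with $\theta(p,q)\geq0$.
The pair is {\it defective} if $\theta(p,q)>0$. We call $E$ {\it integral} if it has no defective pair.
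\end{definition}

Up to isometry, $E$ does not depend on the edge.
A suitable multiple $\ell$ of the linear form $p\mapsto(v+r/2)\cdot p$ equals $1$ on $E$.
A {\it claw} is an element of $E$ adjacent to three pairwise nonadjacent elements.

\begin{prop}\label{prop:figure}
\begin{enumerate}
\item The polytope $\conv(E)$ has dimension $n-2$. Its edges $[p,q]$ satisfy $p\cdot q=\pm1$, with the sign $+$
exactly when the corresponding $3$-face of $\P$ is a tetrahedron.
\item There is no claw, and there are no four pairwise nonadjacent elements.
\item No element has four neighbors and four nonneighbors in one clique.
\item Let $\{x,y\}$ be defective and $\theta=\theta(x,y)$. The common neighbors of $x$ and $y$ form a nonempty clique $K$.
If $\mu=|K|$ and $\kappa=\sum_{k\in K}k$, then $\theta<2/(\mu+2)$, and some $q\in E\setminus(K\cup\{x,y\})$ satisfies
\begin{equation}\label{eq:q}
q\cdot(x+y)-\theta\,q\cdot\kappa\ \geq\ 2-(\mu+2)\theta.
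\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The set $E$ generates the projection along $r$ of the tangent cone at $v$.
So $\conv(E)$ has dimension $n-2$, and its edges correspond to the $3$-faces containing $[v,v+r]$.
In such a face the neighbors of $v$ lie on a circle and form a regular polygon with at most five sides.
By rationality it is a triangle or a square. This proves the first point.

If $k$ is adjacent to the pairwise nonadjacent $x,y,z$, then $|x+y+z-k|^2\leq0$.
The sum of four pairwise nonadjacent elements also has squared length at most $0$.
But $\ell$ is nonzero on both vectors.

For the third point, let $z$ be the sum of the four neighbors of $p$ minus the sum of the four nonneighbors.
Then $|z|^2=16$ and $p\cdot z\geq8$, against the Cauchy--Schwarz inequality.

Nonadjacent $k,k'\in K$ would give $|x+y-k-k'|^2\leq-4\theta$, so $K$ is a clique.
The vector $x+y-\frac2{\mu+2}\kappa$ has squared length $\frac8{\mu+2}-4\theta$, and $\ell$ does not vanish on it.
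This bounds $\theta$.
Equality holds in (\ref{eq:q}) at every point of $K\cup\{x,y\}$.
These points are affinely independent: the product of an affine relation with $k\in K$ shows that
the coefficient of $k$ is zero. If no $q$ existed, they would be the vertices of a simplex face of $\conv(E)$.
Then $[x,y]$ would be an edge, contrary to the first point.
Finally $q\cdot(x+y)\leq0$, so (\ref{eq:q}) forces $K\neq\emptyset$.
\end{proof}

\section{Root systems}\label{sec:roots}

\begin{prop}\label{prop:root}
Assume that $E$ is integral. The edge vectors generate the root lattice $L$ of an irreducible simply laced root system
of rank $n$, and the vertices lie in the orbit $W\om$ of a fundamental weight.
For any $r\in R_v$, the lattice $L$ is generated by $r$ and the $s\in R_v$ with $s\cdot r=1$.
\end{prop}

\begin{proof}
Let $L(v,r)$ be the group generated by these last vectors. Their products are integers, and $L(v+r,-r)=L(v,r)$.
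Let $r',s\in R_v$ satisfy $r\cdot r'=r'\cdot s=1$.
Since the edge figure of $r'$ is integral, $s=r$ or $s\cdot r\in\{0,1\}$.
If $s\cdot r=0$, then $s=p+p'-r\in L(v,r)$ by Proposition~\ref{prop:exchange}.
Hence $L(v,r')\subset L(v,r)$, and equality holds by symmetry.
The graphs of $\conv(R_v)$ and of $\P$ are connected, so all the groups $L(v,r)$ are equal to $L$.

Thus $L$ is an integral lattice generated by vectors of squared length $2$, that is, a simply laced root lattice.
It is irreducible because the graph of $\conv(R_v)$ is connected.
The vertex $v$ is a weight, and all vertices lie in $Wv$ because $\sigma_rv=v+r$.
The edges of $\conv(R_v)$ are roots which span $v^\perp$. So $v$ is conjugate to a positive integer multiple of a fundamental weight,
and $v\cdot r=-1$ shows that the multiple is $1$.
\end{proof}

We now give two criteria for integrality.

\begin{prop}\label{prop:large}
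There is a constant $n_0$ such that $E$ is integral whenever $n\geq n_0$.
\end{prop}

\begin{proof}
Choose a defective pair $\{x,y\}$ with $\theta=\theta(x,y)$ maximal, and let $K,\mu,\kappa,q$ be as in Proposition~\ref{prop:figure}.

{\it Step 1: $\theta>1/10$.}
We first find $p\neq x,y$ adjacent to exactly one of $x,y$. If $q$ is not such an element, it is adjacent to neither.
Then (\ref{eq:q}) gives $-\theta\,q\cdot\kappa>2$, so $-q\cdot\kappa>\mu$, and $\{q,k\}$ is defective for some $k\in K$.
Let $p$ be a common neighbor of $q$ and $k$. As there is no claw at $p$ or at $k$, it is adjacent to exactly one of $x,y$.

Say $p$ is adjacent to $x$. For $k\in K$, put $\varepsilon_k=1$ if $k$ is adjacent to $p$ and $\varepsilon_k=-1$ otherwise. Set
$$D=\sum_{k\in K}\varepsilon_k,\qquad z=\sum_{k\in K}\varepsilon_kk+x-y-\frac D2(x+y).$$
Expanding gives $|z|^2=2\mu+8+4\theta-\theta D^2$ and
$$p\cdot z\ \geq\ \mu+2+(2+D)\,\theta(p,y)\ \geq\ \mu+2-\mu\theta\ >\ \mu.$$
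Hence $\mu^2<6\mu+24+12\theta$. Since $\theta<2/(\mu+2)$, we get $\mu\leq8$.
Now $q\cdot(x+y)\leq0$ and $q\cdot\kappa\geq-\mu(1+2\theta)$. So (\ref{eq:q}) gives $\theta(1+\mu+\mu\theta)\geq1$, whence $\theta>1/10$.

{\it Step 2.}
We have $|E|\geq n-1$. By Proposition~\ref{prop:figure}(2) and Ramsey's theorem, $E$ contains a clique $Z$ whose size $c$
tends to infinity with $n$. We write $o(1)$ for a quantity bounded in absolute value by a function of $c$ alone which tends to $0$.
The barycenter $e$ of $Z$ satisfies $|e|^2=1+2/c$.
Let $h(p)=p\cdot e$, and let $\bar p$ be the projection of $p$ on $e^\perp$. Then
$$p\cdot p'=h(p)h(p')+\bar p\cdot\bar p'+o(1).$$
By Proposition~\ref{prop:figure}(3), each $p\in E$ is either {\it near}, with $h(p)=1+o(1)$, or {\it far}, with $h(p)\leq-1+o(1)$.
The elements of $Z$ are near. In both cases $|\bar p|^2\leq2+o(1)$. We deduce three facts.
\begin{itemize}
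\item[(a)] Two near elements, or two far elements, have product at least $-1+o(1)$.
\item[(b)] Let $p$ be near, $p'$ far, and $p\cdot p'=1$. Then $\bar p\cdot\bar p'=1-h(p')+o(1)$.
This forces $h(p')=-1+o(1)$ and $|\bar p-\bar p'|=o(1)$.
\item[(c)] Let $p$ be near, $p'$ far, and $\{p,p'\}$ defective. Then $p\cdot p'=1+2h(p')+o(1)$.
\end{itemize}
To prove (c), take a common neighbor $k$ of $p$ and $p'$.
If $k$ is near, (b) gives $h(p')=-1+o(1)$ and $\bar p\cdot\bar p'=\bar p\cdot\bar k+o(1)=o(1)$.
If $k$ is far, (b) gives $h(k)=-1+o(1)$ and $\bar p\cdot\bar p'=\bar k\cdot\bar p'+o(1)=1+h(p')+o(1)$.
Both cases yield (c).

Let $c$ be large. By (a) and Step~1, we may assume that $x$ is near and $y$ is far. By (c), $h(y)=-1-\theta+o(1)$.
For $p\in Z$, the product $p\cdot y$ is $1$, or $-1$, or, by (c), $-1-2\theta+o(1)$.
In each case $|(p-e)\cdot y|\geq\theta+o(1)$.
But the Gram matrix of the vectors $p-e$, $p\in Z$, has largest eigenvalue $2$. Therefore
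$$\sum_{p\in Z}\big((p-e)\cdot y\big)^2\leq2|y|^2=6.$$
Since $\theta>1/10$, this is impossible for large $c$.
\end{proof}

\begin{prop}\label{prop:srg}
Assume that $G$ is also transitive on $2$-faces and on $3$-faces, and that the $3$-faces are tetrahedra.
Then $E$ is integral. Its graph is complete, or is connected and strongly regular with least eigenvalue $-2$.
Its degree $b$ satisfies $|E|<2b+4$.
\end{prop}

\begin{proof}
By transitivity on triangles, the graph is regular. Let $E_k$ be the set of neighbors of $k\in E$.
By transitivity on tetrahedra, the number $d$ of nonneighbors in $E_k$ of an element of $E_k$ is a constant.

Proposition~\ref{prop:balance}, applied to the edge, shows that the barycenter $e$ of $E$ satisfies $e\cdot p=|e|^2$ for all $p\in E$.
The number $\varepsilon=|e|^2$ is rational, and $0<\varepsilon<3$. The same proposition, applied to the triangles, gives
\begin{equation}\label{eq:eigen}
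\sum_{p\in E_k}(p-e)=\beta\,(k-e),\qquad\text{where}\quad\beta=b\,\frac{1-\varepsilon}{3-\varepsilon}<\frac b3.
\end{equation}
The value of $\beta$ is found by taking the product with $k$.
So $\beta$ is a rational eigenvalue of the adjacency matrix $A$, hence an integer.
For $x\in E_k$, let $\tau$ be the sum of the $\theta(x,p)$ over the nonneighbors $p$ of $x$ in $E_k$.
The product of (\ref{eq:eigen}) with $x$ reads
$$b+2-2d-2\tau=\beta(1-\varepsilon)+b\varepsilon=b-2\beta.$$
Thus $\beta=d+\tau-1$, and $\tau$ is an integer.

Suppose that $\{x,y\}$ is defective, and let $k$ be a common neighbor.
Then $d\geq1$ and $\tau\geq1$, so $b>3\beta\geq3d$.
Since there is no claw, $E_k$ consists of $x$, of $y$, of a set $X$ of $2d-2$ elements adjacent to exactly one of them,
and of a clique $K'$ of $\nu=b-2d\geq d+1$ common neighbors.
Each element of $K'$ has $d$ nonneighbors in $X$. Each element of $X$ has at most $d-1$ nonneighbors in $K'$. Hence
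$$d(d+1)\leq d\nu\leq2(d-1)^2,$$
so $d\geq5$ and $\nu\geq6$.
Some $p\in X$ has at least $d\nu/(2d-2)>3$ nonneighbors in $K'$.
It also has at least $\nu-d+1\geq2$ neighbors in $K'$, and it is adjacent to $k$ and, say, to $x$.
The clique $K'\cup\{k,x\}$ contradicts Proposition~\ref{prop:figure}(3).

So $E$ is integral, and its Gram matrix is $4I+2A-J$, where $J$ is the all-one matrix.
The row sums are $4+2b-|E|=|E|\varepsilon>0$.
By (\ref{eq:eigen}), $(A-\beta I)(A+2I)$ is a multiple of $J$.
The graph is that of the polytope $\conv(E)$, so it is connected.
If it is not complete, it is therefore strongly regular with eigenvalues $b$, $\beta\geq0$ and $-2$.
\end{proof}

\section{Polytopes associated to codes}\label{sec:codes}

We view the words of $\FF_2^n$ as the vertices of $[0,1]^n$, with the lattice $\ZZ^n$.
For a set $S$ of coordinates, $v+S$ denotes the word obtained by changing $v$ on $S$; we write $v+ab$ if $S=\{a,b\}$.

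Let $C$ be the extended Hamming code, with $n=2^m\geq8$ and $t=2$, or the extended Golay code, with $n=24$ and $t=4$.
The code $C$ is even and has minimal distance $2t$, and every odd word is within distance $t-1$ of a unique codeword \cite{MS}.

\begin{definition}
Let $V$ be the set of words at distance exactly $t$ from $C$.
We call $\conv(V)$ the {\it Hamming polytope} or the {\it Golay polytope}.
\end{definition}

\begin{prop}\label{prop:codes}
These polytopes have dimension $n$, and their $2$-faces are triangles.
Their group is transitive on oriented edges. They are not affinely isomorphic to Wythoffian polytopes.
\end{prop}

\begin{proof}
Let $v\in V$. Decoding the odd words $v+\{a\}$ shows that the codewords nearest to $v$ are the $v+T$,
where $T$ runs over a partition of the coordinates into $n/t\geq4$ parts of size $t$.
Moreover $v+ab\in V$ if and only if $a$ and $b$ lie in different parts.
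These words are adjacent to $v$, being closest to $v$ among points of one sphere. The corresponding vectors span $\RR^n$.

If $v+S\in V$, its distance to $v+T$ is at least $t$, so $|S\cap T|\leq|S|/2$ for every part $T$.
As $|S|$ is even, $S$ splits into pairs, each meeting two parts.
So the vectors above generate the tangent cone at $v$, and there are no other edges.
If $ab$ and $cd$ are disjoint pairs each meeting two parts, the same is true of $ac,bd$ or of $ad,bc$.
The edges $ab$ and $cd$ then do not span a $2$-face. Hence all the $2$-faces are triangles.

The translations by $C$ and the permutation automorphisms of $C$ preserve $V$.
For the Hamming code, index the coordinates by $\FF_2^m$. Modulo $C$, an oriented edge is a nonzero syndrome $s$
together with a pair $\{a,b\}$ such that $a+b\neq s$. The affine group of $\FF_2^m$ is transitive on these data.
For the Golay code, an oriented edge modulo $C$ is specified by a $4$-set $T$, a point of $T$ and a point outside $T$.
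The Mathieu group $M_{24}$ is $5$-transitive, so it is transitive on these data.

Every edge of a Wythoffian polytope is reversed by a reflection of that polytope.
Here the edge vectors form the root system $D_n$, so every affine symmetry is an isometry.
Take $a,b,c$ in three different parts. With $v$ as origin, the reflection along $[v+ac,v+bc]$ exchanges the coordinates $a$ and $b$.
It fixes $v$ but does not preserve the partition. So it is not a symmetry.
\end{proof}

To complete the proof of Theorem~\ref{th:counter}, consider the $56$ affine bases of $\FF_2^3$.
Their indicator vectors span a $7$-dimensional lattice polytope in $\RR^8$.
It is the polytope of a matroid, so its edges are the basis exchanges \cite{GGMS}.
Each point outside a basis $B$ is the sum of three points of $B$, and can be exchanged with exactly these three.
An oriented edge is thus a basis with two distinguished points.
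The affine group is transitive on ordered bases, hence on oriented edges.
The edge vectors form the root system $A_7$, whose reflections are the transpositions of $\FF_2^3$.
No transposition preserves the set of affine planes. As above, the polytope is not affinely isomorphic to a Wythoffian one.

\section{Classification}

Let $\Phi$ be irreducible and simply laced, and let $\om$ be a fundamental weight.
The $W$-orbits of $k$-faces of $\P(\Phi,\om)$, for $k\geq1$, correspond to the connected subdiagrams with $k$ nodes
containing the node of $\om$ (Wythoff's construction, \cite[Chapter~11]{Cox}).
In particular $\P(\Phi,\om)$ is edge-transitive and its $2$-faces are triangles.
For the polytopes of Theorem~\ref{th:three} other than the cube, the subdiagram is unique for $k\leq3$,
up to the diagram automorphisms fixing $\om$.
With Proposition~\ref{prop:codes}, this shows that all the polytopes of Theorems~\ref{th:three} and~\ref{th:edge} occur.

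Conversely, by Proposition~\ref{prop:basic}, we may assume in both theorems that the $2$-faces of $\P$ are triangles.

\subsection{Transitivity on edges, $2$-faces and $3$-faces}

Suppose that the $3$-faces are not tetrahedra. By Proposition~\ref{prop:basic}(2), $E$ has no adjacent pair.
Proposition~\ref{prop:figure} then shows that $n=4$ and that $E$ consists of three vectors with products $-1$.
This is the edge figure of the $24$-cell $\P(D_4,\om_2)$.

Otherwise Proposition~\ref{prop:srg} applies.
By Seidel's theorem \cite{Sei} (see also \cite[\S3.12]{BCN}), a connected strongly regular graph with least eigenvalue $-2$ is
a cocktail party graph $K_{m\times2}$, a lattice graph $L_2(m)$, a triangular graph $T(m)$,
or one of the graphs of Petersen, Shrikhande, Clebsch, Schl\"afli and Chang.
The inequality $|E|<2b+4$ leaves the graphs below.
Each is the graph of the edge figure of the polytope $\P(\Phi,\om)$ named under it.
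\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$K_{n-1}$&$K_{(n-2)\times2}$&$L_2(3)$&$T(5)$\\
$(A_n,\om_1)$&$(D_n,\om_1)$&$(E_6,\om_2)$&$(E_6,\om_1)$\\
\hline
$T(6)$&$T(7)$&Clebsch&Schl\"afli\\
$(E_7,\om_1)$&$(E_8,\om_1)$&$(E_7,\om_7)$&$(E_8,\om_8)$\\
\hline
\end{tabular}
\end{center}
An integral edge figure is determined by its graph.
So in all cases $E$ is isometric to the edge figure of a polytope $\P_0=\P(\Phi,\om)$ from the theorem.

Move $\P_0$ by a linear isometry so that the two polytopes have the same $r$, and the same vectors $s$ with $s\cdot r=1$.
These vectors span the space and have product $-1$ with $v$, so the vertex $v$ is also the same.
By Proposition~\ref{prop:root}, the root lattices agree and the graph of $\P$ is a subgraph of that of $\P_0$.
Every edge of $\P$ lies in $|E|$ triangles in each polytope.
Since the vertex figures of $\P_0$ have connected graphs, each vertex of $\P$ has the same neighbors in $\P$ as in $\P_0$.
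Hence $\P=\P_0$, and Theorem~\ref{th:three} is proved.

\subsection{Root systems $A_n$ and $D_n$}

We turn to Theorem~\ref{th:edge}, and take $n_0\geq9$.
If $n\geq n_0$, then $E$ is integral by Proposition~\ref{prop:large}.
If $\Phi(\P)$ is a root system, the products of edge vectors are integers.
Then $E$ is again integral, since $p\cdot q=-3$ would give $p+q=0$, whereas $\ell(p+q)=2$.
By Proposition~\ref{prop:root}, the vertices lie in $W\om_k$ for a root system of type $A_n$ or $D_n$.
To prove that $\P=\P(\Phi,\om_k)$, it suffices to show that $R_v$ contains every root having product $-1$ with $v$.
We may take $v=\om_k$.

In type $A_n$, these roots are the $e_j-e_i$ with $i\leq k<j$. Every index occurs in $R_v$, because $R_v$ spans.
Given $i$ and $j$, choose $e_{j'}-e_i$ and $e_j-e_{i'}$ in $R_v$.
If $i=i'$ or $j=j'$, we are done. Otherwise these roots are orthogonal, and Proposition~\ref{prop:exchange} gives $e_j-e_i\in R_v$.

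In type $D_n$ with $k\leq n-2$, these roots are the $f-e_i$ with $i\leq k$ and $f=\pm e_j$, $j>k$. Again every index occurs.
Suppose that $f-e_i$ and $f'-e_{i'}$ lie in $R_v$, with $f'\neq\pm f$.
Then $f'-e_i$ and $f-e_{i'}$ lie in $R_v$; this is trivial if $i=i'$, and follows from Proposition~\ref{prop:exchange} otherwise.
As there are at least two indices $j$, each $i$ occurs with at least two of them. Applying the rule once more, we get
$R_v=\{f-e_i: i\leq k,\ f\in F\}$ for some set $F$.
By Proposition~\ref{prop:balance}, the sum of $R_v$ is proportional to $v$. So $F=-F$, and $F$ contains all the $\pm e_j$ with $j>k$.

\subsection{The half-spin weights of $D_n$}

Identify $W\om_k$ with the set of even words of $\FF_2^n$.
For a vertex $v$, let $\Gamma_v$ be the graph on the coordinates whose edges are the pairs $ab$ such that $v+ab$ is a vertex.
Since $R_v$ spans, $\Gamma_v$ has no isolated point and is not bipartite.

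By Proposition~\ref{prop:exchange}, if $ab$ and $cd$ are disjoint edges of $\Gamma_v$, then $ac,bd$ are edges or $ad,bc$ are edges.
So every point outside an edge $ab$ is joined to $a$ or to $b$, which means that $\Gamma_v$ is complete multipartite.
It is regular by Proposition~\ref{prop:balance}. Thus it has at least three parts, all of the same size $t$,
and $t$ does not depend on $v$ by vertex-transitivity. If $t=1$, then $\P=\P(D_n,\om_k)$.

Let $t\geq2$, and let $C$ be the set of the words $v+T$, where $v$ is a vertex and $T$ is a part of $\Gamma_v$.
The Hamming distance to $c=v+T$ extends to an affine function on the cube, which decreases along no edge leaving $v$.
Hence every vertex is at distance at least $t$ from $c$.

If a vertex $u=c+S$ is at distance exactly $t$ from $c$, then $S$ contains no edge of $\Gamma_u$, so it is a part.
Then $u+ab$ is a vertex for all $a\in S$ and $b\notin S$.
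By induction, {\it every word at distance $t$ from $c$ is a vertex}.
If $c'\in C$ is at distance $\delta>0$ from $c$, one of these vertices is at distance $|\delta-t|$ from $c'$. Hence $\delta\geq2t$.

Consider the even words which are vertices or lie within distance $t-2$ of $C$.
This set is stable under changing two coordinates, so it contains all the even words.
In particular, the vertices are exactly the words at distance $t$ from $C$.
It also follows that every odd word is within distance $t-1$ of $C$, since the parts of $\Gamma_v$ cover all the coordinates.
Deleting one coordinate from $C$ therefore gives a perfect $(t-1)$-error-correcting code with at least three words.

By the theorem of Tiet\"av\"ainen and van Lint, such a binary code corrects one error and has length $2^m-1$,
or corrects three errors and has length $23$. In the second case it is equivalent to the Golay code \cite[Chapters~6 and~20]{MS}.
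So either $\P$ is the Golay polytope, or $t=2$ and $n=2^m\geq16$.

\subsection{Linearity of the code}\label{sec:linear}

There are many nonlinear perfect codes with $t=2$. We show that edge-transitivity excludes them.

The group $G$ preserves the root system $D_n$, so it acts on $\FF_2^n$ by isometries preserving $C$.
Let $H$ be its image in the group of permutations of the coordinates, and let $N$ be the kernel, which consists of translations.
The stabilizer $G_c$ of $c\in C$ embeds in $H$.
Let $\B_c$ be the set of $4$-sets $B$ with $c+B\in C$. Every triple of coordinates lies in exactly one element of $\B_c$.
Let $\B$ be the union of the $\B_c$.

Exactly two codewords are at distance $2$ from both ends of an edge $[v,v+ab]$.
They are $v+aa'$ and $v+bb'$, where $\{a,a'\}$ and $\{b,b'\}$ are parts of $\Gamma_v$.
Every pair of codewords at distance $4$ arises in this way. Hence $H$ is transitive on $\B$.
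Also, any two codewords are joined by steps of length $4$, because the graph of $\P$ is connected.
If all the $\B_c$ are equal, then $C$ is a coset of the linear span of $\B$, and so a translate of the extended Hamming code.
It remains to prove that they are equal.

We claim that $G_c$ is $2$-transitive. A datum $(c,z,\{a,b\})$, with $z,a,b$ distinct, is the same as the edge
$[c+za,c+zb]$ with one of its two codewords. So $G$ has one orbit on these data, or two orbits of equal size.
Consequently $G_c$ has one orbit, or two orbits of equal size, on the pointed triples $(z,\{a,b\})$.
If two pointings of one triple were in different orbits, then $G_c$ would be transitive on triples,
and the sizes of the two orbits would be in ratio $1:2$.
So the three pairs in any triple are equivalent, and $G_c$ is transitive on unordered pairs.
Its order is even, since $n$ is. This proves the claim.

By the classification of $2$-transitive groups \cite[Chapter~7]{Cam}, such a group of degree $n=2^m\geq16$ contains the alternating group $\Alt_n$,
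or is affine, or lies between $\PSL_2(p)$ and $\PGL_2(p)$ with $p=n-1$ prime.
The group $G_c$ preserves $\B_c$, so it does not contain $\Alt_n$, and $|G_c|\leq n^{m+1}$.
Then $|H|\leq2^nn^{m+1}<n!/2$, so $H$ does not contain $\Alt_n$ either.

Suppose that $H\subset\PGL_2(p)$. There are $2^{n-3}(n-1)(n-2)$ edges, so $|N|\geq2^{n-3}/n$.
By the sphere packing bound, a code of minimal distance at least $6$ has fewer than $2^{n+1}/n^2\leq2^{n-3}/n$ words.
Hence $N$ contains a word of weight $4$. As $N$ is stable under $H$, it contains $\B$. Thus $\B_c=\B$ for all $c$.

Suppose that $H$ is affine, with translation group $U\simeq\FF_2^m$.
If $G_c$ contained $\PSL_2(p)$, this simple group would embed in $\GL_m(2)$.
That is impossible: a subgroup of order $p$ has a normalizer of order $mp$ in $\GL_m(2)$, and of order $p(p-1)/2>mp$ in $\PSL_2(p)$.
So $G_c$ is affine, with a translation group $U'$.
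The centralizer in $U$ of the $2$-group $U'$ is nontrivial and is normalized by $G_c$.
Its orbits are blocks for the primitive group $G_c$, so it is $U$. Since $U$ is its own centralizer, $U'=U$.

Identify the coordinates with $U$, and take $a\neq0$.
The translation by $a$ permutes the $n/2-1$ elements of $\B_c$ containing $\{0,a\}$.
This number is odd, so one of them is fixed, and it is an affine plane.
By transitivity of $H$ on $\B$, all the elements of $\B$ are affine planes.
Each $\B_c$ is then the set of all the planes. This completes the proof of Theorem~\ref{th:edge}.

\section{Description of the lattices}\label{sec:lattices}

We denote by $\L_R$ and $\L_P$ the root and weight lattices.
For even $n$, the half-spin lattice is $D_n^+=\L_R+\ZZ\om_n$, in type $D_n$.
The standard cube and cocube are the multiples of $\conv\{\pm e_1\pm\dots\pm e_n\}$ and of $\conv\{\pm e_i\}$.

\medskip\noindent
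{\sc Proof of Theorem~\ref{th:six}.}
Assume the transitivity condition. By Theorem~\ref{th:three}, $\P$ is a simplex, a cube or a cocube.
The group $G$ permutes the $n+1$ vertices of the simplex, or the $n$ axes in the other cases, and it is transitive on their $6$-subsets.
In degree at least $12$, such a group is $6$-transitive \cite{LW}. Hence it contains the alternating group \cite[Chapter~7]{Cam}.

A lattice stable under the even permutations of at least five coordinates is stable under all of them.
Indeed, for $x$ in the lattice and distinct $a,b,i,j,k$, there are $3$-cycles $g$ on $\{a,b,i\}$ and $g'$ on $\{i,j,k\}$ with
$$(1-g)(1-g')x=(x_i-x_j)(e_i-e_a).$$
An even permutation takes this vector to $(x_i-x_j)(e_i-e_j)$.
So the transposition $(i\,j)$ preserves the lattice. In particular, if $\P$ is a simplex, it is regular.

In the other cases, let $N$ be the group of sign changes in $G$. It is stable under $\Alt_n$.
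So it contains all the even sign changes, or it is contained in $\{\pm1\}$.

Suppose that $N\subset\{\pm1\}$. The derived group $G'$ of the preimage of $\Alt_n$ is $\Alt_n$ or its double cover.
The stabilizer of an axis in $G'$ is perfect, so it acts trivially on this axis.
Thus $G'$ permutes a basis $\varepsilon_1e_1,\dots,\varepsilon_ne_n$, with $\varepsilon_i=\pm1$,
and $G$ preserves the line through $\sum\varepsilon_ie_i$. This contradicts edge-transitivity.
For the cube, some but not all edges meet the line. For the cocube, some but not all edges are orthogonal to it.

So $N$ contains the even sign changes. Modulo these, $G$ is a subgroup of $\ZZ/2\ZZ\times{\mathfrak S}_n$ whose derived group is $\Alt_n$.
Hence $G$ contains the even permutations, then all the permutations, and so $W(D_n)$.
Rescale so that the roots of $D_n$ are primitive in $\L$. As in \cite[Proposition~3.2]{MR}, we get $\L_R\subset\L\subset\L_P$.
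The lattices $\L_R$, $\ZZ^n$ and $\L_P$ are stable under all signed permutations, and give regular polytopes.
The two others exist only for even $n$, and a sign change makes $\L=D_n^+$.
In that case $G=W(D_n)$, which is transitive on the $k$-faces of the cube and of the cocube for $1\leq k\leq n-2$.

Finally, consider the cube $[-1,1]^{24}$ in the lattice of the integer vectors whose reduction modulo $2$ is a Golay codeword.
Its group is $(\ZZ/2\ZZ)^{24}\rtimes M_{24}$, which is transitive on the $k$-faces for $k\leq5$ and not for $k=6$.
\hfill$\square$

\medskip
In every dimension $n\geq4$, the lattices can be listed if $G$ contains one reflection reversing an edge.
This holds for all regular polytopes.

\begin{prop}
Let $\P$ be as in Theorem~\ref{th:three}, and assume that $\Isom(\P)$ contains a reflection reversing an edge.
Then $\P$ is regular, or is equivalent to one of the polytopes $\conv(Ws_0)$ of Table~1.
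\end{prop}

\begin{proof}
By edge-transitivity, $G$ contains the Weyl group $W$ of $\Phi(\P)$. Hence $\L_R\subset\L\subset\L_P$, as in \cite{MR},
and $G$ is the stabilizer of $\L$ among the affine symmetries of $\P$.

A simplex is then regular. So is a cocube or a $24$-cell, unless $\L$ is half-spin for the cocube, or differs from $\L_R$ and $\L_P$ for the $24$-cell.
In dimension four these exceptions have two orbits of facets, and are excluded.
For a cube, $D=\L/\L_R$ is a binary linear code without words of weight one, since the roots are primitive.
The group $G=(\ZZ/2\ZZ)^n\rtimes\Aut(D)$ is transitive on the $k$-faces exactly when $\Aut(D)$ is transitive on the $k$-subsets.
In types $E_6$, $E_7$ and $E_8$, the only intermediate lattices are $\L_R$ and $\L_P$.
\end{proof}

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Type&$\Phi$&$\L$&$s_0$&Vertices\\
\hline\hline
Cubes&$A_1^n$&$\L/\L_R=D$&$2\sum\om_i$&$2^n$\\
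\hline
Cocube, $n\geq6$ even&$D_n$&$D_n^+$&$2\om_1$&$2n$\\
\hline\hline
$2_{21}$&$E_6$&$\L_P$ or $\L_R$&$\om_1$ or $3\om_1$&$27$\\
\hline
$1_{22}$&$E_6$&$\L_P$ or $\L_R$&$\om_2$&$72$\\
\hline
$3_{21}$&$E_7$&$\L_P$ or $\L_R$&$\om_7$ or $2\om_7$&$56$\\
\hline
$2_{31}$&$E_7$&$\L_P$ or $\L_R$&$\om_1$&$126$\\
\hline
$4_{21}$&$E_8$&$\L_R$&$\om_8$&$240$\\
\hline
$2_{41}$&$E_8$&$\L_R$&$\om_1$&$2160$\\
\hline
\end{tabular}

\medskip
Table 1: The nonregular cases of Theorem~\ref{th:three} with an edge reflection
\end{center}

\begin{remark}
In the first row, $D$ runs over the binary linear codes whose group is transitive on $k$-subsets for $k\leq3$
without being the full symmetric group. The last six rows give ten classes of lattice polytopes.
\end{remark}

\end{document}
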